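\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\T{\mathbb T}
\def\Z{\mathbb Z}

\begin{document}

\title[Hankel Operators with No Bounded Symbols]
{Bounded Hankel Operators on the Torus\\ with No Bounded Symbols\\
and the Cauchy--Schwarz Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47B35}

\begin{abstract}
We give a short proof of the theorem of Cotlar and Sadosky that, for every
$d>1$, some bounded big Hankel operator on $H^2(\T^d)$ has no bounded symbol.
The operator is explicit. Its boundedness follows from one application of the
Cauchy--Schwarz inequality, and the lack of a bounded symbol from one pairing
with the Poisson kernel. The proof does not use BMO, the Nehari theorem, the
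Hilbert transform or Hilbert's inequality.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the failure of the Nehari theorem for big Hankel operators
in several variables. In the circle, that theorem [N] provides every bounded
Hankel operator with a symbol in $L^\infty$. Cotlar and Sadosky
[CS, Theorem~2.1] discovered that this is no longer so in $\T^2$. Their
argument is indirect. It combines a description of the bounded Hankel
operators by the space BMOr, the identification of a predual of that space,
and the open mapping and Hahn--Banach theorems.

Explicit examples were then given by Bakonyi and Timotin [BT] and by
Ferguson~[F], and examples with conjugate holomorphic symbols were announced by
Ahern and Youssfi [AY]. The simplest proof known to us is the one based on the
Bakonyi--Timotin symbol $\sum_{k\ge1}z^k\bar w^k/k$. Its spectrum lies on a
line of slope $-1$, and restricting Fourier series to that line shows that no
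symbol is bounded. The boundedness of the operator, on the other hand, amounts
to Hilbert's inequality, which has to be quoted or proved.

We keep from [BT] and [F] the idea of placing the spectrum on such a line. Our
observation is that Hilbert's inequality can then be dropped, with no other
theorem in its place. If the coefficients on the line are $a_k\ge0$, the
Cauchy--Schwarz inequality bounds the operator by $(\sum ka_k^2)^{1/2}$, while
no symbol has supremum norm below $\sum a_k$. The first series can converge
when the second diverges.

Section 1 contains the whole proof, for all $d>1$ at once. In Section 2 we
deduce that the norm of the operator fails to control that of its best symbol
even for trigonometric polynomials, and we compare the argument with the
earlier ones.

\subsection*{Basic Notations}

We fix $d>1$ and give $\T^d$ its normalized Lebesgue measure. The first two
coordinate functions are denoted by $z$ and $w$, so that $|z|=|w|=1$. The
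monomials with exponents in $\Z^d$ form an orthonormal basis of
$L^2=L^2(\T^d)$. Those with no negative exponent span $H^2$, the others span
$H^{2\perp}$, and $P$ is the orthogonal projector onto $H^2$.

For $\phi\in L^2$, the {\it big Hankel operator\/} $\Gamma_\phi$ is defined on
the analytic polynomials by
$$
\Gamma_\phi f=(I-P)(\phi f).
$$
It is {\it bounded\/} if $\|\Gamma_\phi\|:=\sup\|\Gamma_\phi f\|_2/\|f\|_2$ is
finite, and then it extends by continuity to an operator from $H^2$ to
$H^{2\perp}$. A {\it symbol\/} of $\Gamma_\phi$ is any $\psi\in L^2$ with
$\Gamma_\psi=\Gamma_\phi$. Taking $f=1$ shows that every symbol satisfies
$\psi-\phi\in H^2$.

\section{A Bounded Hankel Operator with No Bounded Symbol}

We work with the monomials $z^{k-1}w^{-k}$, for $k\in\Z$. Their exponents add
up to $-1$, so all of them belong to $H^{2\perp}$.

\begin{proposition}\label{prop}
Let $a_1,a_2,\ldots\ge0$ satisfy $\sum ka_k^2<\infty$, and set
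$$
\phi=\sum_{k\ge1}a_kz^{k-1}w^{-k}\in L^2 .
$$
Then:
\begin{enumerate}
\item[\normalfont(a)] $\|\Gamma_\phi\|^2\le\sum_{k\ge1}ka_k^2$.
\item[\normalfont(b)] Every symbol $\psi$ of $\Gamma_\phi$ satisfies
$\|\psi\|_\infty\ge\sum_{k\ge1}a_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Write an analytic polynomial as $f=\sum_{j\ge0}f_jw^j$, where the $f_j$ are
analytic polynomials in the variables other than $w$. Then
$\|f\|_2^2=\sum_j\|f_j\|_2^2$. The terms of the series
$$
\phi f_jw^j=\sum_{k\ge1}a_kz^{k-1}f_j\,w^{j-k}
$$
carry different powers of $w$, so they are orthogonal. Those with $k\le j$ lie
in $H^2$, and those with $k>j$ in $H^{2\perp}$. Hence
$\|\Gamma_\phi(f_jw^j)\|_2^2=\|f_j\|_2^2\sum_{k>j}a_k^2$, and the triangle and
Cauchy--Schwarz inequalities give
$$
\|\Gamma_\phi f\|_2
\le\sum_{j\ge0}\|f_j\|_2\Bigl(\sum_{k>j}a_k^2\Bigr)^{1/2}
\le\|f\|_2\Bigl(\sum_{j\ge0}\sum_{k>j}a_k^2\Bigr)^{1/2}.
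$$
In the double sum, $a_k^2$ occurs exactly $k$ times.

\smallskip\noindent
(b) For $0<r<1$, let
$$
g_r=\sum_{k\in\Z}r^{|k|}z^{k-1}w^{-k}
=\bar z\,\frac{1-r^2}{|1-rz\bar w|^2}.
$$
The first expression shows that $g_r\in H^{2\perp}$. The second shows that
$|g_r|$ is the Poisson kernel evaluated at $z\bar w$, so $\|g_r\|_1=1$. Since
$\psi-\phi\in H^2$,
$$
\sum_{k\ge1}a_kr^k=\langle\phi,g_r\rangle=\langle\psi,g_r\rangle
\le\|\psi\|_\infty .
$$
Letting $r$ increase to $1$ gives (b).
\end{proof}

\begin{theorem}[Cotlar--Sadosky]\label{main}
For every $d>1$, some bounded big Hankel operator from $H^2(\T^d)$ to
$H^2(\T^d)^\perp$ has no symbol in $L^\infty(\T^d)$. One such operator is
$\Gamma_\phi$, for
\begin{equation}\label{symbol}
\phi=\sum_{k\ge2}\frac{z^{k-1}\bar w^{k}}{k\log k}.
\end{equation}
\end{theorem}

\begin{proof}
By the integral test, $\sum_{k\ge2}1/(k\log^2k)$ converges and
$\sum_{k\ge2}1/(k\log k)$ diverges. Apply Proposition~\ref{prop} with $a_1=0$
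and $a_k=1/(k\log k)$ for $k\ge2$.
\end{proof}

\section{Polynomial Symbols and the Role of Hilbert's Inequality}

At the end of Section 2 of [CS] it is asked whether a Hankel operator $\Gamma$
that does have a bounded symbol must have one of norm at most $K\|\Gamma\|$,
with $K$ an absolute constant. The answer is negative [BT], [F], and this also
follows at once from Proposition~\ref{prop}.

\begin{corollary}\label{cor}
For $N\ge1$, let $\phi_N=\sum_{k=1}^Nz^{k-1}\bar w^k/k$. Every symbol $\psi$ of
$\Gamma_{\phi_N}$ satisfies
$$
\|\psi\|_\infty\ge\sqrt{\log N}\,\|\Gamma_{\phi_N}\|.
$$
\end{corollary}

\begin{proof}
Both sums in Proposition~\ref{prop} are now equal to
$L=\sum_{k=1}^N1/k\ge\log N$. Thus
$\|\psi\|_\infty\ge L\ge\sqrt L\,\|\Gamma_{\phi_N}\|$.
\end{proof}

\begin{remark}
Any proof of Theorem~\ref{main} that uses the Bakonyi--Timotin symbol
$\beta=\sum_{k\ge1}z^k\bar w^k/k$ contains Hilbert's inequality. Indeed, for
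$i\ge0$ and $0\le j\le n$,
$$
\langle\Gamma_\beta(z^{n-j}w^j),\,z^{n+i+1}w^{-i-1}\rangle=\frac1{i+j+1},
$$
so a bound for $\Gamma_\beta$ is a bound for the Hilbert matrix. The entries of
that matrix are not square summable. For the symbols of
Proposition~\ref{prop}, the corresponding matrix is $(a_{i+j+1})_{i,j\ge0}$,
and $\sum ka_k^2$ is the classical expression for the square of its
Hilbert--Schmidt norm. Thus, although no nonzero big Hankel operator in $\T^2$
is compact [CS, Theorem~B], the trivial Hilbert--Schmidt bound is enough when
it is taken in the variable $w$ alone. The cost is only in the rate:
Hilbert's inequality improves $\sqrt{\log N}$ in Corollary~\ref{cor} to a
multiple of $\log N$.
\end{remark}

\begin{remark}
What we offer as new is the shorter proof, and not the class of examples.
Functions of $z\bar w$ appear already in [CS, Proposition~1.2], for a different
purpose. Proposition~\ref{prop}(b) is a dual form of the restriction to a line
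used in [BT]. The series $\sum\zeta^k/(k\log k)$ is the standard unbounded
function in the Dirichlet space. It belongs to BMOA, and the examples of [F]
are, as we recall them, built in a similar way from unbounded one-variable
functions of that class. Our descriptions of the constructions in [BT] and [F]
are from memory; no proof above depends on them.
\end{remark}

\end{document}
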